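\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Theta Lifting beyond the First Occurrence]{Irreducibility of Theta
Lifting for Unitary Groups beyond the First Occurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{irreducibility of theta lift; Witt tower; first occurrence;
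Howe duality}

\begin{abstract}
This article gives, for every member of a Witt tower of unitary groups,
a necessary and sufficient condition for the theta lift of an irreducible
cuspidal representation to be irreducible. If the target is at least as
large as the source, or if the ground field is not totally real, the
condition is one inequality between dimensions. In the remaining range it
is local, and we list the dimensions for which it can hold.
\end{abstract}
\maketitle

\section*{Introduction}

This article is concerned with the theta lifts of a cuspidal
representation of a unitary group to all members of a Witt tower. We
determine which of them are irreducible. Let $E/k$ be a quadratic
extension of number fields, and let $G(X)$ and $G(Y)$ be the unitary
groups of a skew-Hermitian space $X$ and a Hermitian space $Y$. Write
$Y_a$ for the sum of $Y$ and $a$ hyperbolic planes. Take an irreducible
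cuspidal automorphic representation $\pi$ of $G(X)$ whose first occurrence
in the tower is $\sigma=\theta_X^Y(\pi)$, and let $a\ge1$. If
$\dim Y_a\ge\dim X$, or if $k$ is not totally real, we prove
(Thm.~\ref{thm:main}) that
\begin{equation*}
 \theta_X^{Y_a}(\pi)\text{ is irreducible}\quad\Longleftrightarrow\quad
 \dim Y+\dim Y_a\ge2\dim X .
\end{equation*}
When $\dim Y_a\ge\dim X$ and the inequality fails, the lift has no
irreducible subrepresentation at all. For $\dim Y_a<\dim X$ and any $k$
we give a local criterion for irreducibility, and a criterion for finite
length in terms of the unramified $L$-factors of $\sigma$
(Thm.~\ref{thm:criterion}). Finally, for each triple
$(\dim X,\dim Y,\dim Y_a)$ we decide whether the lift is always
irreducible, always reducible, or can be either (Thm.~\ref{thm:sharp}).

The irreducibility of $\sigma$ itself is the main theorem of C.~Wu
\cite{Wu}. It was preceded by the theorems of M{\oe}glin \cite{Mo1,Mo2}
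and of Jiang and Soudry \cite{JS} for orthogonal, symplectic and
metaplectic groups. Howe duality is now known at all places
\cite{Ho2,Wa,Mi,GT}, so an argument of Kudla and Rallis
\cite[Cor.~7.1.3]{KR} shows that every nonzero square-integrable lift is
irreducible; see \cite{Ga} for an exposition. This covers
$\dim Y+\dim Y_a>2\dim X$, and it is the best general result that we know
of. The higher lifts outside this range are not square-integrable, and
they are our subject. When $Y=0$ they are spaces of Siegel--Weil theta
integrals, whose structure, including their frequent reducibility, follows
from the work of Kudla and Sweet \cite{KS} and of Lee and Zhu \cite{LZ}.
The related local problem of the irreducibility of big theta lifts is
studied in \cite{LoMa,CZ,Ha} and, for general linear groups, in
\cite{FSX,KWu}.

Here is an outline of the proof. The obstacle is that a lift which is not
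square-integrable need not be semisimple, so Howe duality only controls
its irreducible quotient. We first show, using the tower property of
\cite{Ra,Wu}, that a single constant term is injective on the lift. This
identifies the lift with a restricted tensor product of submodules
$R_{a,v}$ of representations $I_{a,v}$ induced from $\sigma_v$ and a
character. When $\dim Y+\dim Y_a=2\dim X$ the character is unitary, and
irreducibility follows. The key local step is that $R_{a,v}=I_{a,v}$ at
every split place, finite or not, as soon as
$\dim Y+\dim Y_a\le2\dim X$. For this we realise $\pi_v$ as an induced
representation in two ways. Each realisation makes the closure of
$R_{a,v}$ a module over the functions on a Grassmannian, and together the
two Grassmannians separate the points of the relevant flag variety. At the
non-split places we use Jacquet modules and Howe's degree of $K$-types.
The irreducible examples are iterated lifts between definite groups.

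At the finitely many non-split places that are real, dyadic or ramified
for the data, our criterion asks that the local lift of $\pi_v$ embed in
$I_{a,v}$. We do not translate this into Langlands parameters. It is
needed only when $k$ is totally real and $\dim Y_a<\dim X$.

\section{Notation}\label{sec:notation}

We write $\A$ for the adeles of $k$ and $[G]=G(k)\backslash G(\A)$. Put
\[
 n=\dim X,\qquad m=\dim Y,\qquad l=n-m .
\]
We allow $m=0$. The Weil representation $\omega_a$ of
$G(X)\times G(Y_a)$ is formed as in \cite{Ku2,Wu} from a nontrivial
character $\psi$ of $k\backslash\A$ and from characters $\chi_1,\chi_2$ of
$E^\times\backslash\A_E^\times$ which restrict to $\epsilon_{E/k}^m$ and
$\epsilon_{E/k}^n$ on $\A^\times$. These characters are unitary, and we
keep them fixed along the tower. We set $\chi=\chi_2$. Multiplying the
forms by an element of trace zero interchanges Hermitian and
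skew-Hermitian spaces, so all results apply to both directions of lifting.

Write $Y_a=\ell_a^+\oplus Y\oplus\ell_a^-$, and let $Q_a$ be the
stabiliser of $\ell_a^+$ in $G(Y_a)$. Its Levi subgroup is
$\Res_{E/k}\GL_a\times G(Y)$. Parabolic induction is normalised. It is
written $\times$ for general linear groups and $\rtimes$ for unitary
groups. If $y-x$ is a non-negative integer, we put
$[x,y]=\{x,x+1,\dots,y\}$ and denote by $Z[x,y]$ the character
$\chi(\det)|\det|^{(x+y)/2}$ of $\GL_{y-x+1}$ over $E$. For the given $a$
we set
\[
 \alpha=\frac{l+1}2-a,\qquad \beta=\frac{l-1}2,\qquad\text{so that}\qquad
 Z[\alpha,\beta]=\chi(\det)|\det|^{(l-a)/2}.
\]
The three conditions $\dim Y_a<\dim X$, $2a<l$ and $\alpha\ge1$ are
equivalent. So are $\dim Y+\dim Y_a\ge2\dim X$ and $a\ge l$.

At archimedean places representations are $(\mathfrak g,K)$-modules, and
$\cS$ stands for the Fock space, a dense subspace of the Schwartz space.
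Maximal compact subgroups are chosen compatibly with
$Y_a=Y\oplus(\ell_a^+\oplus\ell_a^-)$. For $\pi$ irreducible and cuspidal,
$\theta_X^{Y_a}(\pi)$ is the span of the automorphic forms
\[
 \theta(h,\phi,f)=\int_{[G(X)]}\theta_{X,Y_a}(g,h,\phi)\overline{f(g)}\,dg,
 \qquad \phi\in\omega_a,\ f\in\pi .
\]
To pass to the convention of \cite{Wu}, replace $\pi$ by $\overline\pi$.

A finite place $v$ is \emph{good} if it is odd and unramified in $E$, the
characters $\psi_v,\chi_{1,v},\chi_{2,v}$ are unramified, $X_v$ and $Y_v$
have self-dual lattices, and $\pi_v$ is spherical for the stabiliser of the
lattice. Almost all places are good. For a spherical representation $\rho$
of a unitary group at such a place and for real $x$, let $e_\rho(x)$ be
the order of the pole at $s=x$ of the standard factor
$L(s,\rho\otimes\chi_v^{-1})$. It is the multiplicity of $\chi_w|\ |^x$ in
the base change parameter of $\rho$, summed over the places $w$ above $v$.
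One has $e_\rho(-x)=e_\rho(x)$.

\section{Weil Representation}\label{sec:weil}

This section is local, and the place is omitted from the notation.

\subsection{Howe Duality}
For an irreducible representation $\pi$ of $G(X)$, the largest
$\pi$-isotypic quotient of $\omega_a$ is $\pi\boxtimes\Theta_a(\pi)$,
where $\Theta_a(\pi)=(\omega_a\otimes\pi^\vee)_{G(X)}$. We use the
following two theorems, which also hold with the groups interchanged.
\begin{enumerate}
\item[(H1)] $\Theta_a(\pi)$ has finite length. If it is nonzero, it has a
unique maximal proper submodule \cite{Ku1,Ho2,Wa,Mi,GT}. The irreducible
quotient is denoted by $\theta_a(\pi)$.
\item[(H2)] At a good place $\Theta_a(\pi)$ is generated by a spherical
vector $\xi^0$, the image of the tensor product of the distinguished
vectors of $\omega_a$ and $\pi^\vee$
(\cite[Thm.~7.1]{Ho1}, \cite[Chap.~5]{MVW}).
\end{enumerate}

\subsection{Mixed Model}\label{sec:mixed}
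In the mixed model $\omega_a=\omega_0\otimes\cS(X^a)$ put
$\ev(\phi)=\phi(\cdot,0)$. This is a $G(X)\times G(Y)$-equivariant
surjection onto $\omega_0$. It is invariant under the unipotent radical of
$Q_a$, and it transforms under $\GL_a(E)$ by $\chi(\det)|\det|^{n/2}$
\cite[Sec.~2]{Wu}. The modulus character of $Q_a$ is $|\det|^{m+a}$.

Suppose that $\sigma=\theta_0(\pi)$ is nonzero. Let
$q:\omega_0\to\pi\boxtimes\sigma$ be the quotient map, which is unique up
to a scalar by (H1). Frobenius reciprocity turns $q\circ\ev$ into a
nonzero map
\begin{equation}\label{eq:T}
 T:\omega_a\longrightarrow\pi\boxtimes I_a,\qquad
 I_a:=Z[\alpha,\beta]\rtimes\sigma .
\end{equation}
Its image is $\pi\boxtimes R_a$ for a submodule $R_a$ of $I_a$. Since
$R_a$ is a nonzero quotient of $\Theta_a(\pi)$, it has a unique maximal
proper submodule, with quotient $\theta_a(\pi)$. In particular $R_a$ is
irreducible if it is semisimple. At a good place it is generated by the
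spherical vector of $I_a$. For $Y=0$ it is the usual space of
Siegel--Weil sections.

\section{Tower Property}\label{sec:tower}

Now $\pi$ is an irreducible cuspidal automorphic representation of $G(X)$.
The first lemma is a form of the argument in \cite[Cor.~7.1.3]{KR}.

\begin{lemma}\label{lem:head}
If $\theta_X^{Y_a}(\pi)\ne0$, where $a\ge0$, then it has a proper submodule
containing all proper submodules, and the quotient is
$\bigotimes_v\theta_a(\pi_v)$. Hence the lift is indecomposable, and it is
irreducible if it is semisimple.
\end{lemma}
\begin{proof}
The map $\phi\otimes\overline f\mapsto\theta(\cdot,\phi,f)$ is
$G(X)$-invariant, so the lift is a nonzero quotient of the product
$\Theta=\bigotimes_v\Theta_a(\pi_v)$, restricted with respect to the
$\xi_v^0$. By (H2) the image of $\xi_v^0$ in $\theta_a(\pi_v)$ is nonzero.
Thus $\Theta$ maps onto $\bigotimes_v\theta_a(\pi_v)$, and it suffices to
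show that every $\xi$ outside the kernel generates $\Theta$.

For each large finite set $S$ of places,
$\xi=\xi_S\otimes\bigotimes_{v\notin S}\xi_v^0$. By (H1) the module
$\bigotimes_{v\in S}\Theta_a(\pi_v)$ has finite length and a unique maximal
proper submodule. This submodule does not contain $\xi_S$, so $\xi_S$ is a
generator. Letting $S$ grow proves the claim.
\end{proof}

From now on $\sigma=\theta_X^Y(\pi)$ is the first occurrence. It is
cuspidal, so the lemma gives $\sigma\cong\bigotimes_v\sigma_v$ with
$\sigma_v=\theta_0(\pi_v)$ unitary. Sec.~\ref{sec:mixed} provides modules
$R_{a,v}\subset I_{a,v}$ for all $v$.

Fix a maximal isotropic flag in $Y_a$ containing $\ell_a^+$, and let $Q_j$
be the stabiliser of its member of dimension $j$. The tower property
\cite[Prop.~3.1]{Wu} says that the constant term of
$\theta(\cdot,\phi,f)$ along $Q_j$ restricts on $G(Y_{a-j})(\A)$ to
$\theta(\cdot,\phi(\cdot,0),f)$, where the mixed model for $Q_j$ is used,
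and that it transforms under $\GL_j(\A_E)$ by $\chi(\det)|\det|^{n/2}$.
So this constant term is zero if $j>a$, and it is not identically zero if
$j=a$.

\begin{prop}\label{prop:factor}
The constant term along $Q_a$ gives an isomorphism
\[
 \theta_X^{Y_a}(\pi)\cong\bigotimes_vR_{a,v}.
\]
For $a\ge1$ the lift is square-integrable if and only if $a>l$.
\end{prop}
\begin{proof}
Step 1. For $a\ge1$ the lift contains no nonzero cusp form. Otherwise it
would contain an irreducible cuspidal submodule $C$. The Petersson product
with elements of $C$ defines an equivariant projection onto $C$. By
Lemma~\ref{lem:head} the lift would then equal $C$, although it has a
nonzero constant term.

Step 2. We prove injectivity by induction on $a$, the case $a=0$ being
trivial. Let $\varphi$ be in the lift, with $\varphi_{Q_a}=0$. Let
$1\le j<a$ and let $\kappa$ be in the maximal compact subgroup. The function
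$h\mapsto\varphi_{Q_j}(h\kappa)$ belongs to $\theta_X^{Y_{a-j}}(\pi)$. Its
constant term along the subgroup $Q_{a-j}$ of $G(Y_{a-j})$ is a further
constant term of $\varphi_{Q_a}$, and so is zero. By induction the function
vanishes, and the Iwasawa decomposition gives $\varphi_{Q_j}=0$. The same
holds for $j\ge a$. Hence $\varphi$ is cuspidal, and $\varphi=0$ by Step~1.

Step 3. By the proof of Lemma~\ref{lem:head}, the map
$\omega_0\otimes\overline\pi\to\sigma$ is the tensor product of the maps
induced by the $q_v$. By the tower property the map
$\phi\otimes\overline f\mapsto\theta(\cdot,\phi,f)_{Q_a}$ is therefore the
tensor product of the maps $\omega_{a,v}\otimes\pi_v^\vee\to I_{a,v}$
induced by the $T_v$. Its image is $\bigotimes_vR_{a,v}$.

Step 4. By the tower property and Step~1, the only cuspidal component of
the lift lies on the standard Levi subgroup
$(\Res_{E/k}\GL_1)^a\times G(Y)$. (Step~1 also excludes a nonzero cuspidal
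projection of a higher lift only when combined with orthogonality to cusp
forms, for which see \cite[Thm.~5.1(2)]{Wu}; the estimate below does not
depend on this.) On any standard Levi subgroup
$\prod_i\Res_{E/k}\GL_{j_i}\times G(Y_{a-j})$ with $j\le a$, the linear
factors act on the constant term by the characters attached to consecutive
pieces of $[\alpha,\alpha+j-1]$. The partial sums of these exponents are
among the numbers
\[
 \alpha+(\alpha+1)+\dots+(\alpha+i-1)=\tfrac12\,i\,(l-2a+i),
 \qquad 1\le i\le a .
\]
Langlands' criterion \cite[I.4.11]{MW} requires the partial sums of all
cuspidal exponents to be negative. This holds if $a>l$. If $a\le l$ it
fails at $i=a$ for the cuspidal exponent $(\alpha,\dots,\beta)$.
\end{proof}

\begin{cor}\label{cor:length}
The lift is irreducible if and only if all $R_{a,v}$ are irreducible. It
has finite length if almost all $R_{a,v}$ are irreducible. Otherwise it has
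no irreducible subrepresentation.
\end{cor}
\begin{proof}
Only the last assertion needs proof. An irreducible submodule is admissible
and factorisable, hence semisimple under each local group. For almost all
$v$ a given nonzero vector in it has the spherical vector of $R_{a,v}$ as a
tensor factor, and so it generates a copy of $R_{a,v}$ under
$G(Y_a)(k_v)$. These $R_{a,v}$ are semisimple, and therefore irreducible.
\end{proof}

\section{Local Components}\label{sec:local}

We return to the local situation of Sec.~\ref{sec:mixed}, over $F=k_v$,
with $a\ge1$.

\subsection{Split Places}
Choose $w$ above $v$. Then $G(X)=\GL_n(F)$ and $G(Y_a)=\GL_N(F)$ with
$N=m+2a$. Forming $Z[x,y]$ with $\chi_w$, we have
\[
 I_a=Z[\alpha,\beta]\times\sigma\times Z[-\beta,-\alpha].
\]
Recall that for general linear groups parabolic induction takes
irreducible unitary representations to irreducible ones \cite{Be,Vo,Ba}.

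\begin{prop}\label{prop:split}
If $v$ is split, $\sigma$ is unitary and $a\le l$, then $R_a=I_a$.
\end{prop}
\begin{proof}
After twisting both groups by unitary characters, we may realise $\omega_a$
on $\cS(M_{N,n}(F))$ by
\[
 \omega_a(g,h)\phi(x)=|\det g|^{N/2}|\det h|^{-n/2}\phi(h^{-1}xg).
\]
The group $Q_a$ stabilises the standard flag $L_1\subset L_2\subset F^N$ of
dimensions $a$ and $a+m$. A partial Fourier transform relates this model to
the mixed model, and it gives
\[
 \ev(\phi)(y)=\int_{M_{a,n}(F)}\phi\begin{pmatrix}x\\y\\0\end{pmatrix}dx,
 \qquad y\in M_{m,n}(F).
\]

Step 1. We describe $q$ in two ways. For real $t$, the leading Laurent
coefficient of the Godement--Jacquet integrals gives an equivariant
surjection
\[
 p_t:\cS(M_{m,m}(F))\to(\sigma|\det|^t)^\vee\boxtimes\sigma|\det|^t
\]
for the pair $(\GL_m,\GL_m)$; see \cite{FSX}. Write $y=(y',y'')$, with $l$
and $m$ columns. For $\phi\in\omega_0$ put
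\[
 q_1(\phi)=p_{l/2}\bigl(\phi(0,\cdot)\bigr),\qquad
 q_2(\phi)=p_{-l/2}\Bigl(\int\phi(y',\cdot)\,dy'\Bigr).
\]
Let $P_1$ and $P_2$ be the upper and lower block triangular subgroups of
$\GL_n(F)$ of type $(l,m)$. The map $q_i$ is equivariant for $G(Y)$ acting
by $\sigma$. It is also equivariant for $P_i$, where an element with
diagonal blocks $A,D$ acts by
\[
 \bigl(|\det A|^{m/2}|\det D|^{-l/2}\bigr)^{\pm1}\sigma^\vee(D),
\]
with the sign $+$ for $i=1$ and $-$ for $i=2$. The scalar factor is
$\delta_{P_i}^{1/2}$, so we obtain nonzero maps
$\omega_0\to\Ind_{P_i}^{\GL_n}(1\otimes\sigma^\vee)\boxtimes\sigma$.

Since $\sigma$ is unitary, both induced representations are irreducible.
By (H1) both are isomorphic to $\pi$, and both maps are multiples of $q$.
Evaluation at the identity followed by a nonzero linear form on
$\sigma^\vee$ now gives nonzero linear forms $\lambda_1,\lambda_2$ on
$\pi$. The vector $(\lambda_1\otimes1)q(\phi)$ depends only on
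$\phi(0,\cdot)$, and $(\lambda_2\otimes1)q(\phi)$ depends only on
$\int\phi(y',\cdot)\,dy'$.

Step 2. View $I_a$ as a space of $\sigma$-valued functions on the maximal
compact subgroup $K$ of $\GL_N(F)$. Let $\overline R$ be the $L^2$-closure
of $R_a$. Let $\Gr_i$ be the Grassmannian containing $L_i$. We regard
functions on $\Gr_i$ as functions on $K$ through
$\kappa\mapsto\kappa^{-1}L_i$. We claim that $\overline R$ is stable under
multiplication by continuous functions on $\Gr_i$.

The image of $T$ is $\pi\boxtimes R_a$, so
$R_a=(\lambda_i\otimes1)T(\omega_a)$ for either $i$. Take
$\phi=\phi'\otimes\phi''$, where $\phi'$ is a function of the first $a$
columns and $\phi''$ of the others. As $a\le l$, Step~1 gives
\[
 (\lambda_i\otimes1)T(\phi)(\kappa)=f_i(\kappa,\phi')\,F_i(\kappa,\phi''),
 \qquad f_i(\kappa,\phi')=\int_{L_i^a}\phi'(\kappa^{-1}x)\,dx,
\]
with $F_i$ independent of $\phi'$. It is enough to show that the functions
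$f_i(\cdot,\phi')$ are uniformly dense in $C(\Gr_i)$. By continuity we may
let $\phi'$ be any Schwartz function.

Choose a nonzero, non-negative, $K$-invariant test function $\eta$ with
compact support in the set of $N\times a$ matrices of rank $a$. Given a
smooth function $u$ on $\Gr_1$, let $\phi'(x)$ be $\eta(x)$ times the value
of $u$ at the column space of $x$. Then $f_1(\cdot,\phi')$ is a positive
multiple of $u$. Next, $f_2(\kappa,\phi')$ is the integral of the Fourier
transform of $\phi'$ over the $a$-th power of the annihilator of
$\kappa^{-1}L_2$. This annihilator has dimension $a$, so the same
construction applies. The claim follows.

Step 3. The flag variety $Q_a\backslash\GL_N(F)$ embeds in
$\Gr_1\times\Gr_2$. By the Stone--Weierstrass theorem $\overline R$ is
stable under all continuous functions on it. Suppose $R_a\neq I_a$. By
admissibility some nonzero $\Phi'\in I_a$ is orthogonal to $R_a$. For
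$\Phi\in R_a$, the function
$\kappa\mapsto\langle\Phi(\kappa),\Phi'(\kappa)\rangle$ on the flag variety
is then orthogonal to all continuous functions, so it vanishes. But for
each $\kappa$ the values $\Phi(\kappa)$ exhaust $\sigma$, because
$q\circ\ev$ is surjective. Hence $\Phi'=0$, a contradiction.
\end{proof}

For non-archimedean $F$ we recall two theorems of Tadi\'c. An irreducible
unitary representation of $\GL_m(F)$ is, uniquely up to order, a product of
unitary Speh representations, which we call its \emph{Speh factors}, and of
pairs $u|\det|^t\times u|\det|^{-t}$ with $u$ a unitary Speh representation
and $0<t<1/2$ \cite{Ta1}. A product of twisted Speh representations is
reducible exactly when the product of some two of them is. This happens
exactly when the union of their cuspidal supports is a segment and each of
the four corners of one is smaller than the corresponding corner of the
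other \cite{Ta2}. The corners are the endpoints of the first and last
segments of the Langlands data.

Let $u(c,d)$ be the Speh representation of $\GL_{cd}(F)$ built from $d$
copies of the Steinberg representation of $\GL_c(F)$ twisted by $\chi_w$.
Thus $u(1,d)=\chi_w\circ\det$.

\begin{cor}\label{cor:split}
Let $v$ be split and $\sigma$ unitary.
\begin{enumerate}
\item If $v$ is finite and $l/2\le a<l$, then $R_a$ is reducible.
\item Let $2a<l$. Then $R_a$ is reducible if $F=\C$, and also if $F=\R$ and
either $l$ is even or $a\ge2$.
\item Let $v$ be finite and $2a<l$. Then $R_a$ is reducible if and only if
$\sigma$ has a Speh factor $u(c,d)$ with
\begin{equation}\label{eq:speh}
 c+d+l\ \text{odd},\qquad c-d<l-2a<c+d<l .
\end{equation}
\end{enumerate}
\end{cor}
\begin{proof}
By Prop.~\ref{prop:split}, $R_a$ has the same composition factors as
$\sigma\times D$, where $D=Z[\alpha,\beta]\times Z[-\beta,-\alpha]$. In (1)
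we have $-\beta<\alpha\le1/2$ and $2\alpha$ is an integer. The two segments
are linked, so $D$ is reducible \cite[Thm.~4.2]{Ze}.

In (2), up to a twist, the dual of $D$ consists of functions on the
$a\times2a$ matrices of rank $a$ which transform under $\GL_a(F)$ by
$|\det|^{l-2a}$. If $F=\C$, where $|z|=z\overline z$, or if $l$ is even,
the polynomial functions form a nonzero finite-dimensional submodule. For
$F=\R$ and $a\ge2$ this representation is reducible for every positive
integer exponent \cite{HL,Go}.

In (3) we have $\alpha\ge1$, so $D$ is irreducible. The complementary pairs
play no role, since their exponents are not in $\frac12\mathbb Z$. Neither
do Speh factors built from other cuspidal representations. The corners of
$Z[\alpha,\beta]$ are $(\alpha,\alpha,\beta,\beta)$. Those of $u(c,d)$ are
$(-A,B,-B,A)$, where $A=(c+d)/2-1$ and $B=(c-d)/2$. As $|B|\le A$, their
product is reducible if and only if $A-\alpha$ is an integer and
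$B<\alpha\le A+1\le\beta$. This is \eqref{eq:speh}. By duality
$Z[-\beta,-\alpha]$ leads to the same condition.
\end{proof}

\subsection{Non-split Finite Places}
Assume that $v$ is finite and not split, and that $\alpha\ge1$. We adapt
the method used in \cite{LM} for general linear groups; related statements
for representations of Arthur type are in \cite{At}. Consider the products
\begin{equation}\label{eq:tau}
 \tau=Z[x_1,\beta]\times\dots\times Z[x_t,\beta],
 \qquad t\ge0,\quad x_i\in[\alpha,\beta].
\end{equation}
They are irreducible, because the segments are nested. Call an irreducible
representation $\rho$ of a unitary group \emph{reduced} if it embeds in no
$Z[x,\beta]\rtimes\rho'$ with $x\in[\alpha,\beta]$ and $\rho'$ irreducible.
By induction on the dimension, there are such a $\tau$ and a reduced $\rho$
with
\begin{equation}\label{eq:embed}
 \sigma\hookrightarrow\tau\rtimes\rho,\qquad\text{and hence}\qquad
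 I_a\hookrightarrow(Z[\alpha,\beta]\times\tau)\rtimes\rho .
\end{equation}

\begin{lemma}\label{lem:socle}
Let $\tau$ be any product \eqref{eq:tau} and let $\rho$ be reduced. Write
$\tau\rtimes\rho=\Ind_P(\tau\otimes\rho)$.
\begin{enumerate}
\item $\tau\rtimes\rho$ has a unique irreducible submodule $S(\tau,\rho)$,
and this occurs once among its composition factors.
\item The standard intertwining operator
\[
 M(z):\Ind_{\overline P}(\tau|\det|^z\otimes\rho)\to
 \Ind_P(\tau|\det|^z\otimes\rho)
\]
is holomorphic at $z=0$, and the image of $M(0)$ is $S(\tau,\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
First, no Jacquet module of $\rho$ has a constituent $\mu\otimes\rho'$ such
that the cuspidal support of $\mu$ consists of characters $\chi|\ |^x$ with
$x\in[\alpha,\beta]$ and includes $\chi|\ |^\beta$. Indeed, decomposing by
cuspidal support, we could take $\mu\otimes\rho'$ to be a quotient. By
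Zelevinsky's classification \cite[Thm.~6.1]{Ze}, with the segments in
decreasing order of their right ends, $\mu$ embeds in some
$Z[x,\beta]\times\mu'$. Then $\rho$ embeds in $Z[x,\beta]\rtimes\rho''$ for
a constituent $\rho''$ of $\mu'\rtimes\rho'$, which is excluded.

We claim that $\tau\otimes\rho$ occurs once in the Jacquet module
$r_P(\tau\rtimes\rho)$. By the geometric lemma, the semisimplification of
this module is a sum of terms
\[
 (\tau_1\times\tau_3^*\times\mu)\otimes(\tau_2\rtimes\rho').
\]
Here $\tau_1\otimes\tau_2\otimes\tau_3$ and $\mu\otimes\rho'$ run over
constituents of Jacquet modules of $\tau$ and $\rho$, and $*$ is the
conjugate dual. Suppose that the first factor contains $\tau$. The
exponents of $\tau_3^*$ are negative, so $\tau_3$ is absent. By the
previous paragraph $\mu$ does not involve $\chi|\ |^\beta$, so $\tau_1$
involves it $t$ times. The Jacquet modules of $Z[x,\beta]$ are
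$Z[x,y]\otimes Z[y+1,\beta]$, so this forces $\tau_1=\tau$. The claim
follows, and Frobenius reciprocity gives (1).

The module $\Ind_{\overline P}(\tau\otimes\rho)$ has the same composition
factors. Its functions supported in the open cell $\overline PP$ contribute
a copy of $\tau\otimes\rho$ to its Jacquet module. On these functions
$\Phi\mapsto M(z)\Phi(1)$ is holomorphic and nonzero at $0$. If $M(z)$ had
a pole, its leading coefficient would give a nonzero map from the Jacquet
module to $\tau\otimes\rho$ which kills this copy. This contradicts the
claim. So $M(0)$ is defined and nonzero.

By second adjointness, any irreducible quotient of
$\Ind_{\overline P}(\tau\otimes\rho)$ has $\tau\otimes\rho$ in its Jacquet
module, and hence is $S(\tau,\rho)$. So the image of $M(0)$ has
$S(\tau,\rho)$ as a quotient. By (1) the kernel of this quotient has no
irreducible submodule, and it is zero.
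\end{proof}

\begin{prop}\label{prop:unram}
Let $v$ be good, split or not, let $\sigma$ be unitary and let $2a<l$. Then
$R_a$ is irreducible if and only if
\begin{equation}\label{eq:E}
 e_\sigma(\alpha-1)\le e_\sigma(x)\qquad\text{for all }x\in[\alpha,\beta].
\end{equation}
\end{prop}
\begin{proof}
If $v$ is split, the Speh factors of the spherical representation $\sigma$
are characters. For $x\in[\alpha-1,\beta]$, the number $e_\sigma(x)$ is
twice the number of factors $u(1,d)$ with $d\equiv l\pmod 2$ and
$d\ge2x+1$. So \eqref{eq:E} says that none of them has $l-2a\le d<l$, and
we apply Cor.~\ref{cor:split}(3).

Let $v$ be inert. As $R_a$ is generated by the spherical vector, it is
irreducible if and only if the unique irreducible submodule
$S(Z[\alpha,\beta]\times\tau,\rho)$ of $I_a$ is spherical. Here
$\tau=\prod_iZ[x_i,\beta]$ and $\rho$ are as in \eqref{eq:embed}. Note that
$\rho$ is spherical.

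Let $\tau'=\prod_jZ[y_j,\beta]$ be any product \eqref{eq:tau}. By the
Gindikin--Karpelevich formula, the operator $M(z)$ for $\tau'\otimes\rho$
acts on spherical vectors by
\[
 c(z)=c_1(z)\prod_j\prod_{x\in[y_j,\beta]}
 \frac{L(-z-x,\rho\otimes\chi^{-1})}{L(1-z-x,\rho\otimes\chi^{-1})}.
\]
Here $c_1$ is a product of factors $(1\pm q_0^{s-1})/(1\pm q_0^{s})$, where
$q_0$ is the residue cardinality of $F$ or $E_v$, and $s=2z+x+x'$ with
$x,x'\in[\alpha,\beta]$. Since $x+x'\ge2$, it is finite and nonzero at $0$.
Thus $c(z)$ vanishes at $0$ to the order
\[
 \sum_j\bigl(e_\rho(y_j-1)-e_\rho(\beta)\bigr).
\]
Lemma~\ref{lem:socle}(2) for a single factor shows that
$e_\rho(x)\ge e_\rho(\beta)$ for all $x\in[\alpha-1,\beta]$. The same lemma
then shows that $S(\tau',\rho)$ is spherical if and only if
$e_\rho(y_j-1)=e_\rho(\beta)$ for all $j$.

As $\sigma=S(\tau,\rho)$ is spherical, $e_\rho(x_i-1)=e_\rho(\beta)$ for all
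$i$. Hence $R_a$ is irreducible if and only if
$e_\rho(\alpha-1)=e_\rho(\beta)$. Finally
\[
 e_\sigma(x)=e_\rho(x)+\#\{i:x_i\le x\},\qquad x\in[\alpha-1,\beta].
\]
So $e_\sigma(\alpha-1)=e_\rho(\alpha-1)$, and the minimum of $e_\sigma$ on
$[\alpha-1,\beta]$ is $e_\rho(\beta)$. It is attained at $\min_ix_i-1$, or
at $\beta$ if $\tau$ is empty. This gives \eqref{eq:E}.
\end{proof}

\subsection{Non-split Real Places}
Let $E_v/F=\C/\R$. We compare degrees of $K$-types, as is done in the
induction principle \cite{AB}. Let $K$ and $K_a$ be the maximal compact
subgroups of $G(X)$ and $G(Y_a)$. If $Y$ has signature $(p,p')$, then
$K_a=\rU(p+a)\times\rU(p'+a)$. Normalise highest weights by subtracting the
weight of the vacuum vector of $\omega_a$. On $K\times K_0$ this
normalisation is independent of $a$.

We use the following facts from \cite[Secs.~3--4]{Ho2} and
\cite[Lemma~1.4.5]{Pa}. The degree of a type occurring in $\omega_a$ is the
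sum of the absolute values of the entries of its normalised highest weight.
Let $\nu$ be a $K$-type of least degree in $\pi$. The joint harmonics pair
it with a $K_a$-type $\nu_a$ of least degree in $\theta_a(\pi)$. The weight
of $\nu_a$ is that of $\nu_0$ with $a$ zeros inserted in each block. In
$\pi\boxtimes\theta_a(\pi)$, the image of the joint harmonics
$\nu\boxtimes\nu_a$ generates the $\nu$-isotypic part under $G(Y_a)$, and
the $\nu_a$-isotypic part under $G(X)$.

\begin{lemma}\label{lem:real}
The representation $\theta_a(\pi)$ occurs once in $I_a$, and $R_a$ is
generated by the $\nu_a$-isotypic part of $I_a$.
\end{lemma}
\begin{proof}
The image of $\nu\boxtimes\nu_a$ is described by a tensor in
$\Hom_K(\nu,\pi)\otimes\Hom_{K_a}(\nu_a,\theta_a(\pi))$. The two generation
properties show that its rank is the dimension of each factor. Applying
this to $a$ and to $0$ gives
\[
 \dim\Hom_{K_a}(\nu_a,\theta_a(\pi))=\dim\Hom_K(\nu,\pi)
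 =\dim\Hom_{K_0}(\nu_0,\sigma).
\]
On restriction from $\rU(j+1)$ to $\rU(j)$ highest weights interlace and
multiplicities are one. So the sum of the absolute values cannot increase,
and it is preserved only by deleting a zero. Thus $\nu_a|_{K_0}$ contains
$\nu_0$ once, and its other constituents have a smaller sum and do not occur
in $\sigma$. By Frobenius reciprocity
\[
 \dim\Hom_{K_a}(\nu_a,I_a)\le\dim\Hom_{K_0}(\nu_a,\sigma)
 =\dim\Hom_{K_0}(\nu_0,\sigma).
\]
So the quotient $\theta_a(\pi)$ of $R_a$ accounts for every copy of $\nu_a$
in $I_a$. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:nonsplit}
Let $v$ be non-split, finite or real, and let $2a<l$. Then $R_a$ is
irreducible if and only if $\theta_a(\pi)$ embeds in $I_a$.
\end{prop}
\begin{proof}
Necessity is clear. Let $S\subset I_a$ be isomorphic to $\theta_a(\pi)$. It
occurs once in $I_a$, by \eqref{eq:embed} and Lemma~\ref{lem:socle} or by
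Lemma~\ref{lem:real}. Since $\theta_a(\pi)$ is a quotient of $R_a$, it
follows that $S$ lies in $R_a$ but not in its maximal proper submodule.
Hence $S=R_a$.
\end{proof}

\section{Theta Correspondence}\label{sec:theta}

\subsection{Doubling Method}\label{sec:doubling}
This subsection supplies the examples for Thm.~\ref{thm:sharp}. The
nonvanishing argument is the Rallis inner product formula, used as in
\cite{Li}.

Take $k=\Q(\sqrt{21})$ and $E=\Q(\sqrt{-3},\sqrt{-7})$. Then $E/k$ is
unramified at all finite places and split above $2$, and $k$ has class
number one. So we can choose $\psi$ unramified at all finite places, and a
unit $\delta\in E$ of trace zero. Let $\rU_d$ be the isometry group of the
standard Hermitian form on $E^d$, and so also of $\delta$ times this form.
It is compact at both real places.

The product of the groups $\rU_1(k_v)$ over the non-split places is compact
and embeds in $[\rU_1]$, so each of its characters extends to $[\rU_1]$.
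Two choices of a splitting character differ by a character of $[\rU_1]$.
We can therefore take all splitting characters unramified at the inert
places.

We say that an irreducible automorphic representation $\rho$ of $\rU_d$ has
\emph{type} $(d_1,\dots,d_t)$, where $\sum d_i=d$, if there are unitary
Hecke characters $\mu_1,\dots,\mu_t$ of $E$ with the following properties.
At each split place $\rho_v$ is induced from the characters
$\mu_{i,w}\circ\det$ of the $\GL_{d_i}$. At each inert place $\rho_v$ is
spherical, and its base change parameter consists of the $\mu_{i,v}|\ |^x$
with $x\in[\frac{1-d_i}2,\frac{d_i-1}2]$.

\begin{lemma}\label{lem:step}
Let $\rho$ have type $(d_1,\dots,d_t)$, and let $d'$ be a positive integer
with $d'\ge d_i$ for all $i$. Then some twist of $\rho$ of the same type has
a nonzero theta lift to $\rU_{d+d'}$, and this lift has type
$(d_1,\dots,d_t,d')$.
\end{lemma}
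\begin{proof}
For $d=0$ the lift is a character and the assertion is clear. Let $d>0$. At
a real place the Fock space is, up to a twist and duality, the space of
polynomials on $d\times(d+d')$ matrices. It contains any irreducible
representation of $\rU(d)$ after a suitable twist by a power of $\det$.
Twisting by a character which is trivial at the inert places, we may thus
assume that $\rho_v$ occurs at both real places.

Put $s_0=d'/2$. The target space is anisotropic of dimension greater than
$d$. So the Eisenstein series on $\rU(d,d)$ attached to a Siegel--Weil
section is holomorphic at $s_0$, and its value is a nonzero constant
multiple of the theta integral \cite{We,Ic}. By the doubling method
\cite{GPSR,Li}, inner products of theta lifts are therefore, up to a
nonzero constant, the values at $s_0$ of
\[
 \frac{L^S(s+\frac12)}{b^S(s)}\prod_{v\in S}\mathcal Z_v(s).
\]
Here $S$ consists of the real places and finitely many split places, and
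$\mathcal Z_v$ is the local zeta integral of a Siegel--Weil section. The
function $L^S$ is the standard $L$-function of a unitary twist of $\rho$,
and $b^S(s)$ is a product of factors $L^S(2s+j,\epsilon_{E/k}^{i})$ with
$1\le j\le d$.

We check that the data can be chosen so that no factor has a zero at $s_0$.
The value $b^S(s_0)$ is finite. The numerator is a product of partial
$L$-functions of unitary Hecke characters, taken at real points which are at
least $1+(d'-d_i)/2\ge1$. So it has no zero. At a real place
$\mathcal Z_v(s_0)$ is the inner product on $\rU(d)$ of matrix coefficients
of the Weil representation and of $\rho_v$, which can be made nonzero. At a
split place every standard section is a Siegel--Weil section, by
Prop.~\ref{prop:split} with $Y=0$. A section supported near the base point
of the open orbit gives $\mathcal Z_v(s_0)\ne0$. Hence the lift is nonzero.

By Lemma~\ref{lem:head} it is the tensor product of the local lifts, and by
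(H2) these are spherical at the inert places. Apart from the twists by the
splitting characters, the local lift dualises the parameter and adds that of
the trivial character of $\GL_{d'}$. At split places we saw this in Step~1
of Prop.~\ref{prop:split}. At inert places it is the correspondence of
Satake parameters, a case of the theorem on cuspidal supports
(\cite{Ku1}, \cite[Chap.~3]{MVW}). This gives the type.
\end{proof}

\subsection{Main Theorems}
The extension $E/k$ is again arbitrary. In the following statements $\pi$ is
an irreducible cuspidal automorphic representation of $G(X)$,
$\sigma=\theta_X^Y(\pi)$ is its first occurrence in a Witt tower,
$l=\dim X-\dim Y$ and $a\ge1$.

\begin{thm}\label{thm:main}
The lift $\theta_X^{Y_a}(\pi)$ is isomorphic to $\bigotimes_vR_{a,v}$, and
its only irreducible quotient is $\bigotimes_v\theta_a(\pi_v)$.
\begin{enumerate}
\item If $a\ge l$, it is irreducible.
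\item If $l/2\le a<l$, it has no irreducible subrepresentation. The same
holds if $2a=l-1$ and $\dim Y$ is odd and less than $l$.
\item If $a<l$ and $k$ has a complex place, it is reducible. The same holds
if $a<l$ and a real place splits in $E$, except possibly when $a=1$ and $l$
is odd.
\end{enumerate}
In particular, if $\dim Y_a\ge\dim X$ or $k$ is not totally real, the lift is
irreducible if and only if $\dim Y+\dim Y_a\ge2\dim X$.
\end{thm}

\begin{thm}\label{thm:criterion}
Let $2a<l$. Then $\theta_X^{Y_a}(\pi)$ is irreducible if and only if
\begin{enumerate}
\item $I_{a,v}$ is irreducible at every split place, and
\item $\theta_a(\pi_v)$ embeds in $I_{a,v}$ at every non-split place.
\end{enumerate}
At a finite split place the condition means that $\sigma_v$ has no Speh
factor satisfying \eqref{eq:speh}. At a good place of either kind it means
that $\sigma_v$ satisfies \eqref{eq:E}. The lift has finite length if
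\eqref{eq:E} holds at almost all places, and otherwise it has no irreducible
subrepresentation.
\end{thm}

\begin{thm}\label{thm:sharp}
Fix integers $m\ge0$ and $l>a\ge1$, and let the extension, the spaces, the
characters and $\pi$ vary subject to $\dim Y=m$ and $\dim X=m+l$. Then
$\theta_X^{Y_a}(\pi)$ is reducible for some choice. It is irreducible for
some choice if and only if either $2a\le l-2$, or $2a=l-1$ and $m$ is even
or at least $l$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first sentence is Prop.~\ref{prop:factor} together with
Lemma~\ref{lem:head}. If $a>l$, the lift is square-integrable, hence
semisimple, hence irreducible. If $a=l$, the character $Z[\alpha,\beta]$ is
unitary. Each $I_{a,v}$ is then unitary, so each $R_{a,v}$ is semisimple and
therefore irreducible. This proves (1).

If $l/2\le a<l$, then $R_{a,v}$ is reducible at all finite split places by
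Cor.~\ref{cor:split}(1), and Cor.~\ref{cor:length} applies. Now let
$2a=l-1$, and let $m$ be odd and less than $l$. Then $\alpha=1$ and $n$ is
even. At a good inert place $\chi_v$ is therefore trivial. The base change
parameter of a spherical representation of an odd unitary group contains the
trivial character, so $e_{\sigma_v}(0)\ge1$. If \eqref{eq:E} held, we would
have $e_{\sigma_v}(x)\ge1$ for all $x\in[-\beta,\beta]$, and so
$m\ge2\beta+1=l$. Hence $R_{a,v}$ is reducible at all good inert places by
Prop.~\ref{prop:unram}, and Cor.~\ref{cor:length} applies again. This proves
(2).

Part (3) follows from (2) when $2a\ge l$, and from Cor.~\ref{cor:split}(2)
when $2a<l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Cor.~\ref{cor:length} we need only know which $R_{a,v}$ are irreducible.
At the split places this is given by Prop.~\ref{prop:split} and
Cor.~\ref{cor:split}(3). At the non-split places it is given by
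Prop.~\ref{prop:nonsplit}, and at the good places by Prop.~\ref{prop:unram}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $k=\Q(\sqrt[3]2)$ and $E=k(\sqrt{-1})$, and let $X$ and $Y$ be definite
at the real place. Both spaces are anisotropic and the theta kernel is
nonzero. So some $\pi$ has its first occurrence on $G(Y)$, and its lift to
$G(Y_a)$ is reducible by Thm.~\ref{thm:main}(3).

The condition for an irreducible example is necessary by
Thm.~\ref{thm:main}(2). Suppose that it holds, so that $l\ge3$. Choose the
partition
\[
 (d_1,\dots,d_t)=\begin{cases}
 (1,\dots,1)&\text{if }2a\le l-2,\\
 (2,\dots,2)&\text{if }2a=l-1\text{ and $m$ is even},\\
 (2,\dots,2,l)&\text{if }2a=l-1,\ m\text{ is odd and }m\ge l
 \end{cases}
\]
of $m$. The sequence $d_1,\dots,d_t,l$ is non-decreasing, and
\begin{equation}\label{eq:gap}
 \text{no $d_i$ satisfies both } d_i\equiv l\ (\mathrm{mod}\ 2)
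 \text{ and } l-2a\le d_i<l .
\end{equation}
We work over the fields of Sec.~\ref{sec:doubling}. Starting from the trivial
group and applying Lemma~\ref{lem:step} repeatedly, we obtain a
representation $\rho$ of $G(Y)=\rU_m$ of type $(d_1,\dots,d_t)$ whose lift
$\pi$ to $G(X)=\rU_{m+l}$ is nonzero and irreducible. Interchanging the two
integrations shows that $\sigma=\theta_X^Y(\pi)$ is not orthogonal to $\rho$.
As $Y$ is anisotropic, $\sigma$ is the first occurrence. It is irreducible,
so $\sigma\cong\rho$.

At a real place $G(X)$ is compact, so $\Theta_a(\pi_v)$ is unitary and
$R_{a,v}$ is irreducible. At a split place $R_{a,v}$ is irreducible by
\eqref{eq:gap} and Cor.~\ref{cor:split}(3). Every inert place is good, and
\eqref{eq:gap} shows that $e_{\sigma_v}$ is constant on $[\alpha-1,\beta]$.
So $R_{a,v}$ is irreducible there by Prop.~\ref{prop:unram}. By
Cor.~\ref{cor:length} the lift $\theta_X^{Y_a}(\pi)$ is irreducible.
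\end{proof}

\end{document}
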